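\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textrm{(\alph{enumi})}}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bCp}{\mathbb C^+}
\newcommand{\bCpb}{\overline{\mathbb C^+}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\title{A direct proof of the transformations to remove or add bound states for the half-line matrix Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aktosun and Weder on removing or adding a bound state, or changing its multiplicity, for the half-line matrix Schr\"odinger operator with the general selfadjoint boundary condition. The four cases are handled by a single argument containing a sign, and the Gel'fand--Levitan theory is not used. The potential increment is estimated by integrating two first-order identities. The Jost solution and the Jost matrix are obtained from one limit, and the normalization matrices from one total derivative. The potential need only be integrable, and the transformed potential retains all its finite moments. An explicit example shows that one error term in the original estimate for adding a bound state lacks a linear factor, and the corrected estimate is proved.
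\end{abstract}

\section{Introduction}
\label{sec1}

In this paper we study the matrix Schr\"odinger operator on the half line, with a selfadjoint integrable potential and an arbitrary selfadjoint boundary condition. Aktosun and Weder \cite{AW2025} showed how to remove a bound state of such an operator, lower its multiplicity, add a bound state, or raise its multiplicity, while keeping the rest of the spectral measure fixed. They determined the resulting potential, boundary matrices, regular solution, Jost solution, Jost matrix, scattering matrix, and normalization matrices, and they estimated the decay of the potential increment. This is the main result of \cite{AW2025}. It is stated there in Theorems~6.3, 6.4, 6.6, 8.5, 8.6, and 8.8 and in Sections~7 and 9, where we use the numbering of the arXiv version, the only one we have consulted. Our goal is a simpler proof of that result.

The transformation itself is classical. In the scalar case it goes back to Gel'fand and Levitan \cite{GL1955} and is known as the double commutation method. Its spectral theory was developed by Deift \cite{D1978}, Gesztesy \cite{G1993}, and Gesztesy and Teschl \cite{GT1996}, and a recent survey of commutation methods is \cite{DG2026}. Matrix potentials with the Dirichlet condition were treated by Newton and Jost \cite{NJ1955} and Agranovich and Marchenko \cite{AM1963}, and on a finite interval by Chelkak and Korotyaev \cite{CK2006}. For locally integrable matrix potentials, the algebraic part of the construction is a special case of Sakhnovich's generalized B\"acklund--Darboux transformation; see Section~3 of \cite{FKRS2017}. For the scattering problem with the general boundary condition, the only proof known to us is that of \cite{AW2025}. The later review \cite{AW2025b} refers to it for the proofs.

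That proof passes through Parseval's equality, the Gel'fand--Levitan system, and a partial differential equation for its solution. It also uses Marchenko normalization matrices, dependency matrices, derivatives and asymptotics of Moore--Penrose inverses, error estimates for an exponentially growing solution, and the orders of the zeros of the Jost determinant. Removal and addition are treated separately, and the proofs for the two changes of multiplicity are omitted.

We need none of these tools. We work with an $n\times m$ solution $u$ of energy $-\kappa^2$ and a sign $s$, where $m$ is the number of states to be removed ($s=-1$) or added ($s=+1$). All matrices to be inverted are then invertible. The main simplification is in the decay estimate. Rather than expand each factor in the potential increment and watch the leading terms cancel, we write the increment exactly as a linear expression in
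\[
p=u'-s\kappa u,\qquad E=2s\kappa\Big(sI+\int_0^x dy\,u^\dagger u\Big)-u^\dagger u .
\]
These two quantities are obtained from the potential by one and two integrations, respectively, so that crude bounds on $u$ suffice. We have not seen this argument elsewhere. Once the new potential is known to be integrable, one limit gives both the Jost solution and the Jost matrix, and one total derivative gives all the normalization matrices. We claim no novelty for the algebra in Theorem~\ref{thm1}. The computation there is essentially the one in \cite{FKRS2017}, and the norm identity is the matrix form of one used in \cite{GT1996}; a version of it also occurs in the proof of Theorem~6.6 of \cite{AW2025}.

The shorter proof gives more. In \cite{AW2025} the potential has a finite first moment, one moment may be lost under the transformation, and the scattering results therefore assume a finite second moment. Here integrability suffices and no moment is lost, as happens for the single commutation method on the line \cite{DT1979}. There is one assertion of \cite{AW2025} that we do not prove as printed, because it is false. In the pointwise estimate of Theorem~8.5(b) there, which is repeated in Section~9, one integrand needs an additional factor $1+x-y$. We prove the corrected estimate and all the consequences drawn from it in \cite{AW2025}, and we give a counterexample to the printed one.

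Our paper is organized as follows. In Section~\ref{sec2} we fix the notation and find the growth of the regular solution. In Section~\ref{sec3} we describe the bound states and the data defining the transformation. In Section~\ref{sec4} we state and prove the main result, divided into four theorems. Finally, in Section~\ref{sec5} we translate it into the notation of \cite{AW2025} and present the counterexample.

\section{The half-line matrix Schr\"odinger equation}
\label{sec2}

In this section we list the standard facts that we use and prove one proposition. Consider
\begin{equation}\label{eq}
-\psi''+V(x)\,\psi=k^2\psi,\qquad x\ge0,
\end{equation}
where $V=V^\dagger$ is an $n\times n$ matrix potential and the dagger denotes the matrix adjoint. We write $V\in L^1_\epsilon$ if $\int_0^\infty dx\,(1+x)^\epsilon|V(x)|<\infty$, where $|\cdot|$ is the operator norm. Our standing assumption is only that $V\in L^1_0$. Relations involving $V$ hold almost everywhere, limits are taken as $x\to+\infty$, and $c$ denotes a positive constant independent of $x$ that may change from line to line.

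The boundary condition is $-B^\dagger\psi(0)+A^\dagger\psi'(0)=0$, where the $n\times n$ matrices $A$ and $B$ satisfy
\begin{equation}\label{AB}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0.
\end{equation}
The regular solution $\varphi(k,x)$ is the solution to \eqref{eq} with $\varphi(k,0)=A$ and $\varphi'(k,0)=B$. By \eqref{AB} and a count of dimensions, the vector solutions satisfying the boundary condition are exactly the functions $\varphi(k,x)\,\nu$ with $\nu\in\bC^n$.

Let $[\chi;\psi]:=\chi^\dagger\psi'-\chi'^\dagger\psi$. If $\chi$ and $\psi$ solve \eqref{eq} with $k^2=\lambda_1$ and $k^2=\lambda_2$, respectively, then
\begin{equation}\label{wr}
[\chi;\psi]'=(\lambda_1^*-\lambda_2)\,\chi^\dagger\psi,
\end{equation}
where the asterisk denotes complex conjugation. We write $\psi\simeq e^{\gamma x}X$ when $e^{-\gamma x}\psi\to X$ and $e^{-\gamma x}\psi'\to\gamma X$.

We use the following facts from the direct scattering theory; see Chapter~3 of \cite{AW2021}. Here $\bCp$ is the open upper-half plane.
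\begin{itemize}
\item[(F1)] For $k\in\bCpb\setminus\{0\}$ there is a unique solution $f(k,x)$ with $e^{-ikx}f(k,x)\to I$, the Jost solution. It satisfies $f\simeq e^{ikx}I$. Both $f$ and $f'$ are analytic in $k\in\bCp$ and continuous in $k\in\bCpb\setminus\{0\}$, and hence so is the Jost matrix
\[
J(k):=[f(-k^*,\cdot);\varphi(k,\cdot)]=f(-k^*,0)^\dagger B-f'(-k^*,0)^\dagger A.
\]
\item[(F2)] For real $k\ne0$ the matrix $J(k)$ is invertible, so that the scattering matrix $S(k):=-J(-k)\,J(k)^{-1}$ is defined.
\item[(F3)] If $V\in L^1_1$, then $f$, $J$, and $S$ extend continuously to $k=0$, and the bound states are finite in number and have negative energies.
\end{itemize}
Facts (F2) and (F3) serve only to define $S(k)$ and to cover the nonnegative energies in the final statements. The next proposition, which is also standard, reads $J(k)$ off the regular solution.

\begin{proposition}\label{prop1}
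For $k\in\bCp$ we have the following:
\begin{enumerate}
\item $\varphi(k,x)\simeq e^{-ikx}X$ with $X=-J(k)/(2ik)$.
\item If $J(k)\,\nu=0$, then $\varphi(k,x)\,\nu=f(k,x)\,\beta$ for some $\beta\in\bC^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $Y:=e^{ikx}\varphi$ satisfies $Y''-2ikY'=VY$, and hence
\[
Y(x)=Y(0)+\frac{e^{2ikx}-1}{2ik}\,Y'(0)+\int_0^x dy\,\frac{e^{2ik(x-y)}-1}{2ik}\,V(y)\,Y(y).
\]
By Gronwall's inequality $Y$ is bounded. Dominated convergence in this equation and in its derivative shows that $Y$ has a limit $X$ and that $Y'\to0$. Thus $\varphi\simeq e^{-ikx}X$. Evaluating the constant Wronskian $J(k)$ at infinity gives $J(k)=-2ikX$, which proves (a).

The map $\psi\mapsto[f(-k^*,\cdot);\psi]$ takes the $2n$-dimensional space of vector solutions onto $\bC^n$, because $f(-k^*,x)$ is invertible for large $x$. Evaluation at infinity shows that it annihilates the $n$ independent columns of $f(k,x)$. These therefore span its kernel, which proves (b).
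\end{proof}

\section{The bound states and the data of the transformation}
\label{sec3}

In this section we encode the bound states at each energy in one matrix, and we introduce the solution from which the transformation is built.

Let $\mu>0$. By Proposition~\ref{prop1}, the solution $\varphi(i\mu,x)\,\nu$ grows exponentially if $J(i\mu)\,\nu\neq0$, and it is $O(e^{-\mu x})$ together with its derivative if $J(i\mu)\,\nu=0$. Thus the bound states of energy $-\mu^2$ correspond to $\Ker J(i\mu)$. Choose a matrix $D$ such that the columns of $\varphi(i\mu,x)\,D$ form an orthonormal basis of these bound states in $L^2(\bR^+;\bC^n)$, and let
\[
\Gamma(\mu):=DD^\dagger,
\]
with $\Gamma(\mu)=0$ if there are none. Two choices of $D$ differ by a unitary factor on the right, so $\Gamma(\mu)$ is well defined. Its range is $\Ker J(i\mu)$ and its rank is the multiplicity.

At a bound state $k=i\kappa_j$, let $Q_j$ be the orthogonal projection onto $\Ker J(i\kappa_j)$. The Gel'fand--Levitan normalization matrix $C_j$ of \cite{AW2025} is nonnegative, has range $\Ker J(i\kappa_j)$, and satisfies $\int_0^\infty dx\,(\varphi C_j)^\dagger\varphi C_j=Q_j$ with $\varphi=\varphi(i\kappa_j,x)$. We may take $D=C_jU$, where the columns of $U$ are an orthonormal basis of that kernel, and hence
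\[
C_j=\Gamma(\kappa_j)^{1/2}.
\]
For $V\in L^1_1$, the spectral measure $d\rho$ of \cite{AW2025} has the mass $\Gamma(\mu)$ at each $\lambda=-\mu^2$ and the density $\pi^{-1}k\,(J(k)^\dagger J(k))^{-1}$ at $\lambda=k^2$ with $k>0$.

We now fix $\kappa>0$, a sign $s$, and an $n\times m$ matrix $C$ of rank $m\geq1$, and we let
\[
u(x):=\varphi(i\kappa,x)\,C,\qquad \Omega(x):=sI+\int_0^x dy\,u(y)^\dagger u(y).
\]
We call $(s,\kappa,C)$ \emph{admissible} in either of the following two cases:
\begin{itemize}
\item[] \emph{Removal:} $s=-1$ and the columns of $u$ are orthonormal bound states.
\item[] \emph{Addition:} $s=+1$ and $\Ran C\cap\Ker J(i\kappa)=\{0\}$.
\end{itemize}
In the first case the columns need not span all the bound states of energy $-\kappa^2$, and in the second case $-\kappa^2$ may already be a bound-state energy. Thus changes of multiplicity are included.

\begin{proposition}\label{prop2}
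For admissible data we have the following:
\begin{enumerate}
\item $[u;\varphi(k,\cdot)]$ vanishes at $x=0$ for every $k$, and $[u;u]\equiv0$.
\item $u\simeq e^{s\kappa x}L$ for an $n\times m$ matrix $L$ of rank $m$. If $s=+1$, then $L=J(i\kappa)\,C/(2\kappa)$. If $s=-1$, then $u=f(i\kappa,x)\,L$ and $L^\dagger J(i\kappa)=0$.
\item $\Omega(x)$ is invertible for all $x\ge0$, and $v:=u\,\Omega^{-1}$ satisfies
\begin{equation}\label{vlim}
e^{s\kappa x}\,v(x)\to2s\kappa\,L\,(L^\dagger L)^{-1}.
\end{equation}
Moreover, for all $x\ge 0$,
\begin{equation}\label{crude}
|u|\le c\,e^{s\kappa x},\qquad |v|\le c\,e^{-s\kappa x},\qquad |\Omega^{-1}|\le c\,e^{-2s\kappa x}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{AB} and \eqref{wr}. For $s=+1$, part (b) is Proposition~\ref{prop1}(a). For $s=-1$, Proposition~\ref{prop1}(b) gives $u=f(i\kappa,x)L$, and $L$ has rank $m$ because the columns of $u$ are independent. Furthermore, $L^\dagger J(i\kappa)=[u;\varphi(i\kappa,\cdot)]=0$ by (a).

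If $s=+1$ then $\Omega\ge I$. If $s=-1$ then $\Omega=-\int_x^\infty dy\,u^\dagger u$, which is negative definite by (b). In both cases (b) gives $e^{-2s\kappa x}\Omega\to L^\dagger L/(2s\kappa)$. This yields \eqref{vlim} and, by continuity, \eqref{crude}.
\end{proof}

We use $P:=L(L^\dagger L)^{-1}L^\dagger$ to denote the orthogonal projection onto $\Ran L$. It has rank $m$.

\section{The transformation to remove or add bound states}
\label{sec4}

Throughout this section $V$ is selfadjoint and integrable, $A$ and $B$ satisfy \eqref{AB}, and $(s,\kappa,C)$ is admissible. With the selfadjoint matrix $K:=u\,\Omega^{-1}u^\dagger=vu^\dagger=uv^\dagger$, we define the perturbed problem by
\begin{equation}\label{def}
\tilde V:=V-2K',\qquad \tilde A:=A,\qquad \tilde B:=B-s\,ACC^\dagger A^\dagger A.
\end{equation}
A tilde marks all quantities associated with it. Since $\Omega'=u^\dagger u$, we have
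\begin{equation}\label{K}
K'=u'v^\dagger+vu'^\dagger-K^2.
\end{equation}
The first theorem describes the solutions to the perturbed equation.

\begin{theorem}\label{thm1}
We have the following:
\begin{enumerate}
\item The increment $\tilde V-V$ is continuous and selfadjoint, and the pair $(\tilde A,\tilde B)$ satisfies \eqref{AB}.
\item Let $\psi$ solve \eqref{eq}, and suppose that $w$ satisfies
\begin{equation}\label{w}
w'=u^\dagger\psi,\qquad (k^2+\kappa^2)\,w=-[u;\psi].
\end{equation}
Then $\tilde\psi:=\psi-vw$ solves \eqref{eq} with the potential $\tilde V$, and
\begin{equation}\label{norm}
v^\dagger\tilde\psi=(\Omega^{-1}w)',\qquad
\tilde\psi^\dagger\tilde\psi=\psi^\dagger\psi-(w^\dagger\Omega^{-1}w)'.
\end{equation}
\item The perturbed regular solution is
\begin{equation}\label{phi}
\tilde\varphi(k,x)=\varphi(k,x)-v(x)\int_0^x dy\,u(y)^\dagger\varphi(k,y)
=\varphi(k,x)+\frac{v(x)\,[u;\varphi(k,\cdot)](x)}{k^2+\kappa^2},
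\end{equation}
where the last form is for $k^2\ne-\kappa^2$. In particular, $\tilde\varphi(i\kappa,x)\,C=s\,v(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statement on $\tilde V$ follows from \eqref{K}. We have $\tilde B=B-K(0)A$ with $K(0)$ selfadjoint. Hence $A^\dagger\tilde B$ is selfadjoint, and $A\nu=\tilde B\nu=0$ forces $B\nu=0$ and so $\nu=0$. This proves (a).

For (b), let $z:=\Omega^{-1}w$ and $\eta:=\psi'-u'z$. Then $\tilde\psi=\psi-uz$, and we get
\[
z'=\Omega^{-1}u^\dagger(\psi-uz)=v^\dagger\tilde\psi,\qquad \tilde\psi'=\eta-K\tilde\psi.
\]
Because $[u;u]=0$, the second equality in \eqref{w} can be written as $(k^2+\kappa^2)w=u'^\dagger\tilde\psi-u^\dagger\eta$. Using the equations for $\psi$ and $u$, and then \eqref{K}, we obtain
\begin{align*}
\eta'&=(V-k^2)\,\tilde\psi-(k^2+\kappa^2)\,vw-u'v^\dagger\tilde\psi\\
&=(V-k^2-K'-K^2)\,\tilde\psi+K\eta=(V-k^2-K')\,\tilde\psi+K\tilde\psi'.
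\end{align*}
Therefore $\tilde\psi''=\eta'-K'\tilde\psi-K\tilde\psi'=(\tilde V-k^2)\tilde\psi$. The first equality in \eqref{norm} is the formula for $z'$. The second holds because $(w^\dagger z)'=\psi^\dagger(\psi-\tilde\psi)+(\psi-\tilde\psi)^\dagger\tilde\psi$.

For (c), take $\psi=\varphi$ and $w=\int_0^x dy\,u^\dagger\varphi$. Then \eqref{w} holds by \eqref{wr} and Proposition~\ref{prop2}(a). Since $w(0)=0$, the solution $\tilde\psi$ has the initial values $A$ and $B-K(0)A$, which proves \eqref{phi}. Finally, $\tilde\varphi(i\kappa,x)\,C=u-v\,(\Omega-sI)=sv$.
\end{proof}

In the next theorem we estimate the potential increment. We let $h(t):=(1+t)\,e^{-2\kappa t}$.

\begin{theorem}\label{thm2}
We have the following:
\begin{enumerate}
\item For all $x\ge0$,
\begin{equation}\label{decay}
|\tilde V(x)-V(x)|\le
\begin{cases}
\displaystyle c\int_x^\infty dy\,h(y-x)\,|V(y)|,& s=-1,\\[3mm]
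\displaystyle c\,h(x)+c\int_0^x dy\,h(x-y)\,|V(y)|,& s=+1.
\end{cases}
\end{equation}
\item If $V\in L^1_\epsilon$ for some $\epsilon\ge0$, then $\tilde V\in L^1_\epsilon$. In particular, $\tilde V$ is integrable.
\item Let $s=-1$. Then $|\tilde V(x)-V(x)|\le c\int_x^\infty dy\,|V(y)|$. Thus, if $V$ vanishes for $x\ge x_0$, so does $\tilde V$. If $|V(x)|\le c\,e^{-\alpha x}$ for $x\ge x_0$ with $\alpha>0$, then $\tilde V-V$ obeys a bound of the same form there.
\item Let $s=+1$, and suppose that $|V(x)|\le c\,e^{-\alpha x}$ for $x\ge x_0$ with $\alpha>0$. Then $\tilde V-V$ is $O(e^{-\alpha x})$ if $\alpha<2\kappa$, is $O(x^2e^{-2\kappa x})$ if $\alpha=2\kappa$, and is $O(xe^{-2\kappa x})$ if $\alpha>2\kappa$. The last case includes all compactly supported $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p:=u'-s\kappa u$, $r:=e^{s\kappa x}p$, and $E:=2s\kappa\,\Omega-u^\dagger u$. Since $vEv^\dagger=2s\kappa K-K^2$, from \eqref{K}, $u''=(V+\kappa^2)u$, and $\Omega'=u^\dagger u$ we get
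\begin{equation}\label{key}
K'=pv^\dagger+vp^\dagger+vEv^\dagger,\qquad
r'=e^{s\kappa x}\,Vu,\qquad
E'=-p^\dagger u-u^\dagger p.
\end{equation}
With \eqref{crude}, these yield
\[
|K'|\le c\,e^{-2s\kappa x}\,(|r|+|E|),\qquad |r'|\le c\,e^{2s\kappa x}\,|V|,\qquad |E'|\le c\,|r|.
\]
If $s=-1$, then $r$ and $E$ vanish at infinity, and integrating twice from there gives
\[
|r(x)|+|E(x)|\le c\int_x^\infty dy\,(1+y-x)\,e^{-2\kappa y}\,|V(y)|.
\]
If $s=+1$, integrating twice from $0$ gives
\[
|r(x)|+|E(x)|\le c\,(1+x)+c\int_0^x dy\,(1+x-y)\,e^{2\kappa y}\,|V(y)|.
\]
This proves (a).

Part (b) follows from (a) by Fubini's theorem and the inequality $1+x\le(1+y)(1+|x-y|)$, because all moments of $h$ are finite. Part (c) holds because $h$ is bounded. For (d), the interval $[0,x_0]$ contributes $O(h(x))$ to \eqref{decay}, and the rest of the integral is at most $c\,e^{-\alpha x}\int_0^x dt\,(1+t)\,e^{(\alpha-2\kappa)t}$.
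\end{proof}

By Theorems~\ref{thm1}(a) and \ref{thm2}(b), everything in Section~\ref{sec2} applies to the perturbed problem. The next theorem expresses its scattering quantities in terms of
\begin{equation}\label{R}
R(k):=I-\frac{2is\kappa}{k+is\kappa}\,P=(I-P)+\frac{k-is\kappa}{k+is\kappa}\,P.
\end{equation}

\begin{theorem}\label{thm3}
We have the following, where $k=0$ may be included if $V\in L^1_1$:
\begin{enumerate}
\item For $k\in\bCpb\setminus\{0\}$,
\begin{equation}\label{Jf}
\tilde J(k)=R(k)\,J(k),\qquad
\tilde f(k,x)=\left(f(k,x)+\frac{v(x)\,[u;f(k,\cdot)](x)}{k^2+\kappa^2}\right)R(k),
\end{equation}
and any singularity of the right-hand sides at $k=i\kappa$ is removable. If $s=-1$, the expression in parentheses equals $f(k,x)+v(x)\int_x^\infty dy\,u(y)^\dagger f(k,y)$.
\item For real $k\neq0$ we have $\tilde J(k)^\dagger\tilde J(k)=J(k)^\dagger J(k)$ and $\tilde S(k)=R(-k)\,S(k)\,R(-k)$.
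\item On the same respective sets,
\[
\det\tilde J(k)=\Big(\frac{k-is\kappa}{k+is\kappa}\Big)^{m}\det J(k),\qquad
\det\tilde S(k)=\Big(\frac{k+is\kappa}{k-is\kappa}\Big)^{2m}\det S(k).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k\in\bCp\setminus\{i\kappa\}$ and $q=\pm k$, and let $\psi\simeq e^{-iqx}X$ be a solution to \eqref{eq}. By \eqref{wr} and Theorem~\ref{thm1}(b), the function $\tilde\psi=\psi+v\,[u;\psi]/(k^2+\kappa^2)$ solves the perturbed equation. Since $e^{(iq-s\kappa)x}[u;\psi]\to-(s\kappa+iq)L^\dagger X$, from \eqref{vlim} we obtain
\begin{equation}\label{lim}
e^{iqx}\,\tilde\psi\to X-\frac{2s\kappa\,(s\kappa+iq)}{q^2+\kappa^2}\,PX=R(q)\,X.
\end{equation}
Take $\psi=\varphi$ and $q=k$. Then $\tilde\psi=\tilde\varphi$, and Proposition~\ref{prop1}(a), applied to both problems, turns \eqref{lim} into $\tilde J=RJ$. Next take $\psi=f$ and $q=-k$. Since $R(-k)=R(k)^{-1}$, we get $e^{-ikx}\tilde\psi\,R(k)\to I$, and so $\tilde f=\tilde\psi\,R(k)$.

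The remaining values of $k$ follow by continuity, with the help of (F3) at $k=0$. The singularities are removable because $\tilde J$ and $\tilde f$ are analytic in $\bCp$. For $s=-1$ the Wronskian $[u;f]$ vanishes at infinity, so \eqref{wr} gives the integral form. This proves (a). Parts (b) and (c) follow from (a) and the last form in \eqref{R}, which shows that $R(k)$ is unitary for real $k$ and gives its determinant.
\end{proof}

The last theorem describes the bound states of the perturbed problem.

\begin{theorem}\label{thm4}
We have the following:
\begin{enumerate}
\item $\tilde\Gamma(\mu)=\Gamma(\mu)$ for every positive $\mu\ne\kappa$. Thus the negative bound-state energies other than $-\kappa^2$ are unchanged, together with their multiplicities, projections $Q_j$, and normalization matrices $C_j$.
\item $\tilde\Gamma(\kappa)=\Gamma(\kappa)+s\,CC^\dagger$, and the multiplicity at $-\kappa^2$ changes by $sm$.
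\item $\Ran P$ is contained in $\Ker J(i\kappa)^\dagger$ if $s=-1$, and in $\Ker\tilde J(i\kappa)^\dagger$ if $s=+1$. Equality holds if the bound state is removed completely or is newly created, respectively.
\item If $V\in L^1_1$, then neither problem has bound states of nonnegative energy, and
\[
d\tilde\rho=d\rho+s\,CC^\dagger\,\delta(\lambda+\kappa^2)\,d\lambda.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\mu>0$. Choose $D$ so that the columns of $\psi:=\varphi(i\mu,x)\,D$ form an orthonormal basis of the bound states of energy $-\mu^2$. In the one case $s=-1$, $\mu=\kappa$, take instead an orthonormal basis of those bound states that are orthogonal to the columns of $u$. The matrix $D$ may have no columns. Let $w:=\int_0^x dy\,u^\dagger\psi$, so that $\tilde\psi:=\psi-vw=\tilde\varphi(i\mu,x)\,D$.

We claim that $w=o(e^{s\kappa x})$. We have $|u^\dagger\psi|\le c\,e^{(s\kappa-\mu)x}$, which suffices when $s=+1$. When $s=-1$ we have $w\to0$, by \eqref{w} if $\mu\ne\kappa$ and by the choice of $D$ if $\mu=\kappa$. Hence $w=-\int_x^\infty dy\,u^\dagger\psi$, and the claim follows again.

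By \eqref{crude}, the matrix $w^\dagger\Omega^{-1}w$ then vanishes at infinity as well as at $0$. Integrating the second equality in \eqref{norm}, we see that the columns of $\tilde\psi$ are orthonormal bound states of the perturbed problem. It remains to identify $\Ker\tilde J(i\mu)$.

If $\mu\ne\kappa$, then $R(i\mu)$ is invertible, and so $\Ker\tilde J(i\mu)=\Ker J(i\mu)=\Ran D$. This proves (a).

Let $\mu=\kappa$ and $s=-1$. We have $(I-P)\tilde J=(I-P)J$ by \eqref{R} and \eqref{Jf}, and $PJ(i\kappa)=0$ by Proposition~\ref{prop2}(b). Hence
\[
\Ker\tilde J(i\kappa)\subset\Ker J(i\kappa)=\Ran C+\Ran D.
\]
The kernel on the left contains $\Ran D$. It contains no $C\nu\ne0$, because $\tilde\varphi(i\kappa,x)\,C\nu=-v\nu$ grows exponentially by \eqref{vlim}. So it equals $\Ran D$, and $\tilde\Gamma(\kappa)=DD^\dagger=\Gamma(\kappa)-CC^\dagger$.

Let $\mu=\kappa$ and $s=+1$. Now $\tilde J(i\kappa)=(I-P)J(i\kappa)$ and $\Ran P=\Ran(J(i\kappa)\,C)$, so that $\Ker\tilde J(i\kappa)=\Ran C+\Ran D$. The perturbed bound states are thus spanned by the columns of $\tilde\varphi(i\kappa,x)\,C=v$ and of $\tilde\psi$. These columns together are orthonormal, because $v^\dagger v=-(\Omega^{-1})'$ integrates to $I$ and $v^\dagger\tilde\psi=(\Omega^{-1}w)'$ integrates to $0$. Hence $\tilde\Gamma(\kappa)=CC^\dagger+DD^\dagger$, which completes the proof of (b).

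For (c), we have seen that $PJ(i\kappa)=0$ if $s=-1$ and that $P\tilde J(i\kappa)=0$ if $s=+1$. In the stated cases of equality, both subspaces have dimension $m$. Finally, (d) follows from (a), (b), (F3), and Theorems~\ref{thm2}(b) and \ref{thm3}(b).
\end{proof}

\section{The four transformations of Aktosun and Weder}
\label{sec5}

In this section we show that Theorems~\ref{thm1}--\ref{thm4} contain the results of \cite{AW2025}, with the one correction announced in Section~\ref{sec1}. Nothing in this section is needed for the proofs above.

Each transformation in \cite{AW2025} is specified by $\kappa$ and a nonnegative $n\times n$ matrix $\mathbf C$. Let the columns of $U$ be an orthonormal basis of $\Ran\mathbf C$, and let $C:=\mathbf CU$. Then $CC^\dagger=\mathbf C^2$ and $\varphi(i\kappa,x)\,\mathbf C=uU^\dagger$. The notations correspond as follows.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{Operation and section in \cite{AW2025}} & s&\kappa&\mathbf C& uU^\dagger& sU\Omega U^\dagger& P\\ \hline
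\text{Remove a bound state (6)}&-1&\kappa_N&C_N&\Phi_N&W_N&P_N\\
\text{Decrease a multiplicity (7)}&-1&\kappa_N&C_{N\mathrm r}&\Phi_{N\mathrm r}&W_{N\mathrm r}&P_{N\mathrm r}\\
\text{Add a bound state (8)}&+1&\tilde\kappa_{N+1}&\tilde C_{N+1}&\xi_{N+1}&\Omega_{N+1}&\tilde P_{N+1}\\
\text{Increase a multiplicity (9)}&+1&\kappa_N&\tilde C_{N\mathrm i}&\xi_{N\mathrm i}&\Omega_{N\mathrm i}&\tilde P_{N\mathrm i}
\end{array}
\]
In the first two rows, the normalization of $\mathbf C$ says that the columns of $u$ are orthonormal bound states. In the third row $\Ker J(i\kappa)$ is trivial, and in the fourth it is orthogonal to $\Ran\mathbf C$. So the data are admissible in all four cases.

The Moore--Penrose inverse of $sU\Omega U^\dagger$ is $sU\Omega^{-1}U^\dagger$, and $U$ cancels from every formula. For example, $\Phi_NW_N^+\Phi_N^\dagger=-K$ and $\xi_{N+1}\Omega_{N+1}^+\xi_{N+1}^\dagger=K$, so the perturbed potentials agree with \eqref{def}. The entry in the last column is identified by Theorem~\ref{thm4}(c) in the first row, and in the other rows it is by definition the projection onto $\Ran L$.

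With this translation, Theorems~\ref{thm1} and \ref{thm2} give Theorems~6.3 and 8.5 of \cite{AW2025}, apart from the estimate discussed in Remark~\ref{rem2}. Theorems~\ref{thm3} and \ref{thm4} give Theorems~6.4, 6.6, 8.6, and 8.8 there. In particular, a new bound state has $\tilde\Gamma(\kappa)=\tilde C_{N+1}^2$, so its normalization matrix is the prescribed one. The same four theorems give the corresponding transformation results in Sections~7 and 9 there.

\begin{remark}\label{rem1}
The Gel'fand--Levitan description in Theorems~6.1, 6.2, 8.2, and 8.3 of \cite{AW2025} is recovered afterwards. For $G(x,y)=s\,u(x)u(y)^\dagger$, any solution to
\[
\mathcal A(x,y)+G(x,y)+\int_0^x dz\,\mathcal A(x,z)\,G(z,y)=0,\qquad 0\le y<x,
\]
has the form $\alpha(x)u(y)^\dagger$, and the equation reduces to $\alpha\,\Omega=-u$. Thus $\mathcal A(x,y)=-v(x)u(y)^\dagger$. Since $u$ and $v$ solve the unperturbed and perturbed equations at the same energy, $\mathcal A$ is continuously differentiable, its derivatives $\mathcal A_{xx}$ and $\mathcal A_{yy}$ are locally integrable, and $\mathcal A_{xx}-\mathcal A_{yy}=\tilde V(x)\mathcal A-\mathcal AV(y)$.
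\end{remark}

\begin{remark}\label{rem2}
For $s=+1$, $V\in L^1_1$, $a\ge0$, and $0<\varepsilon<1$, Theorem~8.5(b) of \cite{AW2025} asserts that $\tilde V(x)-V(x)$ is of the order of
\begin{equation}\label{old}
xe^{-2\kappa x}+\int_x^\infty dy\,|V(y)|
+e^{-2\varepsilon\kappa x}\int_a^{(1-\varepsilon)x}dy\,|V(y)|
+\int_{(1-\varepsilon)x}^x dy\,e^{-2\kappa(x-y)}\,|V(y)|.
\end{equation}
This holds once the factor $1+x-y$ is inserted in the last integrand, and then the second term can be dropped. To see this, split the integral in \eqref{decay} at $a$ and at $(1-\varepsilon)x$. The first part is $O(xe^{-2\kappa x})$ and the third part is the corrected term. In the middle part, with $t:=(1-\varepsilon)x-y\ge0$, we have
\[
h(x-y)\le(1-\varepsilon)^{-1}(1+y)\,h(t)\,e^{-2\varepsilon\kappa x}\le c\,(1+y)\,e^{-2\varepsilon\kappa x}.
\]
The integrals of $(1+y)|V(y)|$ and of $|V(y)|$ over $[a,(1-\varepsilon)x]$ either both vanish identically or both tend to finite positive limits. Hence the middle part is of the order of the third term in \eqref{old}.
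\end{remark}

In \cite{AW2025} the factor $1+x-y$ is lost where the term denoted there by $q_{15}$ is integrated by parts. The following example shows that it cannot be omitted.

\begin{example}\label{ex}
Let $n=1$, $A=B=1$, $s=\kappa=1$, and $C=\sqrt2$. Let $V(x)=e^{-j^2}$ on $[2^j-1,2^j]$ for $j\ge2$, and $V(x)=0$ elsewhere. All moments of $V$ are finite.

In the notation of \eqref{key} we have $r(0)=E(0)=0$. Since $V\ge0$, we have $p\ge0$ as long as $u>0$, and hence $u\ge\sqrt2\,e^x$ for all $x$. Thus the data are admissible, and $e^{-x}u$ and $e^xv$ lie between positive constants. By \eqref{key}, the quantities $r$ and $-E$ are then bounded above and below by positive multiples of $\int_0^x dy\,e^{2y}V(y)$ and $\int_0^x dy\,(x-y)\,e^{2y}V(y)$, respectively. Consequently, for some positive $c_1$ and $c_2$,
\[
\tilde V(x)-V(x)=-2v^2E-4pv\ge c_1\int_0^x dy\,(x-y-c_2)\,e^{-2(x-y)}\,V(y).
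\]

Take $x_j:=2^j+j$. Every $y\le x_j$ in the support of $V$ satisfies $x_j-y\ge j$. For large $j$ the interval $[2^j-1,2^j]$ therefore gives
\[
\tilde V(x_j)-V(x_j)\ge c\,j\,e^{-j^2-2j}.
\]
On the other hand, at $x=x_j$ the first and third terms in \eqref{old} are $O(e^{-\varepsilon2^j})$, the second is $O(e^{-(j+1)^2})$, and the fourth is at most $e^{-j^2-2j}+O(e^{-2^j})$. Their sum is $O(e^{-j^2-2j})$. So the uncorrected estimate fails for every choice of $a$ and $\varepsilon$.
\end{example}

\end{document}
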